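\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}
\title{$K$-rings of group compactifications by gluing along orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Uma's description of the $G\times G$-equivariant
$K$-ring of a regular compactification $X$ of a complex reductive group $G$,
including the basis and structure constants for the wonderful compactification.
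The proof adds one orbit at a time and uses no torus localisation. The
accompanying assertion that, in the wonderful case, $\Pic(X)$ generates a copy
of $K(G/B)$ over which $K(X)$ is free of rank $|W|$ is false, already for
$\bp^3$. We prove a corrected statement. It gives a presentation of $K(X)$, an
integral basis, and a filtration whose associated graded module is free of rank
$|W|$ over $K(G/B)$.
\end{abstract}

\section*{Introduction}

Throughout, $G$ is a connected reductive group over $\mathbb C$, with maximal
torus $T$, opposite Borel subgroups $B,B^-\supset T$, simple roots $\Delta$ and
Weyl group $W$.

A smooth $G\times G$-equivariant compactification $X$ of $G$ is {\it regular}
\cite{BDP,Br} if its boundary is a simple normal crossing divisor, each orbit
closure is the intersection of the boundary components containing it, and each
stabiliser has a dense orbit in the normal space to the orbit. The basic
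examples are smooth complete toric varieties and the wonderful compactification
of an adjoint group \cite{DP}.

Uma \cite{U} determined the equivariant $K$-rings of projective regular
compactifications. Her proof starts from the localisation theorem of Vezzosi and
Vistoli \cite{VV} and Brion's classification of the invariant curves \cite{Br}.
It then descends from $T\times T$ to $G\times G$ by a theorem on Weyl group
invariants. The wonderful case further requires Steinberg's bases \cite{St}, a
combinatorial comparison between them, the freeness of certain projective
modules, and the Auslander--Buchsbaum formula. The later treatments
\cite{U2,BC,TU} also rest on torus localisation.

Our purpose is to obtain the equivariant results without these tools. We use the
known structure of the orbits, the exact sequence of an open subset and the
self-intersection formula.

In \S1 we recall the orbits and prove two elementary statements. The first is a
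gluing lemma. The second gives a basis of $R(T)$ over $R(G)$ adapted to all
parabolic subgroups at once, by a single leading term computation.

In \S2 we show that a class in $K_{G\times G}(X)$ is the same thing as a
compatible family of virtual characters of the stabilisers
(Theorem~\ref{orbits}). The descriptions of this ring in
\cite[Corollaries 2.2 and 2.3, Theorem 2.10]{U} follow in a few lines each. The
gluing lemma also gives $K_{T\times T}(X)$, as in \cite[Theorem 2.1]{U}. One of
the congruences in \cite{U} needs a small adjustment for groups such as $SL_2$
(Remark~\ref{primitive}).

In \S3 we turn to the wonderful compactification. The equivariant basis and
structure constants of \cite[Theorems 3.3, 3.6 and 3.8]{U} are read off by
comparing coefficients (Theorem~\ref{wonderful}). The theorem on the ordinary
$K$-ring, \cite[Theorem 3.12]{U}, cannot be proved as stated, because
{\it it is false for every nontrivial group} (Proposition~\ref{false}). We prove
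Theorem~\ref{ordinary} in its place. Uma's classes do generate $K(X)$ over the
subring generated by $\Pic(X)$, and they obey her multiplication formula.
However, that subring is not $K(G/B)$, and we obtain freeness over $K(G/B)$ only
after passing to an associated graded module.

The methods have a history. Induction over strata whose Euler classes are not
zero divisors goes back to Atiyah and Bott \cite{AB}. Bifet, De Concini and
Procesi \cite{BDP} applied it to the rational cohomology of regular embeddings,
and Strickland \cite{Str} worked out the wonderful case from their results.
Vezzosi and Vistoli \cite{VV} used it in $K$-theory for diagonalisable groups.
Theorem~\ref{orbits} carries this idea over to the $G\times G$-orbits in
integral $K$-theory. The basis in Proposition~\ref{basis} is Uma's modification
of Steinberg's. Triangularity arguments for bases of this kind appear in
\cite{GS} and \cite{An}.

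\section{Preliminaries}

\subsection{The orbits of a regular compactification}

Fix a finite central subgroup $Z\subset G$ and a projective regular
compactification $X$ of $G/Z$. The group $G\times G$ acts on $X$, extending
$(g_1,g_2)g=g_1gg_2^{-1}$. Allowing $Z\neq1$ lets us treat a group and its
covers together. We use the following facts from
\cite[Propositions A1 and A2]{Br}; see also \cite[\S6.2]{BK}.

\begin{enumerate}
\item[(R1)] The closure $\Tb$ of $T/Z$ is a smooth toric variety, on which
$(t_1,t_2)\in T\times T$ acts as $t_1t_2^{-1}$. Its fan is $\cf=W\cf_+$, where
$\cf_+$ subdivides the dominant chamber. For $\tau\in\cf$ we write $z_\tau$ for
the distinguished point of the corresponding toric orbit, and $T_\tau\subset T$
for its stabiliser.

\item[(R2)] The distinct $G\times G$-orbits are $O_\tau=(G\times G)z_\tau$ for
$\tau\in\cf_+$. We have $O_\tau\subset\overline{O_\kappa}$ exactly when $\kappa$
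is a face of $\tau$, written $\kappa\le\tau$. The inclusion $\Tb\subset X$
identifies the normal spaces at $z_\tau$ to $Tz_\tau\subset\Tb$ and to
$O_\tau\subset X$.

\item[(R3)] For $\tau\in\cf_+$, let $L_\tau\supset T$ be the Levi subgroup whose
roots are those orthogonal to $\tau$, and $W_\tau$ its Weyl group. Then $T_\tau$
is central in $L_\tau$. The stabiliser of $z_\tau$ is the semidirect product of
its unipotent radical with
\[
\{(sg,g): s\in T_\tau,\ g\in L_\tau\}\simeq T_\tau\times L_\tau .
\]
For a maximal cone the stabiliser is $B^-\times B$.
\end{enumerate}

The primitive vectors on the edges $j\in\tau(1)$ form a basis of the
cocharacters of the torus $T_\tau/Z$. The dual basis $(\chi_j)$ consists of the
weights of $T_\tau$ in the normal space of (R2). Put
$x_j=e^{-\chi_j}\in R(T_\tau)$, where $R(\cdot)$ denotes the representation
ring. For $\kappa\le\tau$, restriction to $T_\kappa$ sends $x_j$ to $x_j$ if
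$j\in\kappa(1)$, and to $1$ otherwise. If $\kappa$ is the facet omitting $j$,
then $T_\kappa=\ker\chi_j$, so
\begin{equation}\label{facet}
R(T_\kappa)=R(T_\tau)/(1-x_j).
\end{equation}
When $\tau$ is maximal we also write $\chi_\kappa$ for this $\chi_j$. Up to
sign, it is the primitive character of $T/Z$ orthogonal to $\kappa$.

\subsection{Preliminaries on K-theory}

Let a linear algebraic group $H$ act on a smooth quasi-projective variety $U$.
Let $i:Y\to U$ be the inclusion of a smooth closed $H$-stable subvariety, with
normal bundle $N$. Then
\begin{equation}\label{loc}
K_H(Y)\xrightarrow{\,i_*\,}K_H(U)\to K_H(U\setminus Y)\to0
\ \text{ is exact, and }\ i^*i_*y=\lambda_{-1}(N^\vee)\,y
\end{equation}
(see \cite[\S5.2 and \S5.4]{CG}). We call $\lambda_{-1}(N^\vee)$ the
{\it Euler class} of $Y$.

\begin{lemma}\label{glue}
Let a smooth projective $H$-variety $Y$ be partitioned into smooth $H$-stable
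subvarieties $Y_1,\dots,Y_n$, such that each $U_k=Y_1\cup\dots\cup Y_k$ is open.
Assume that none of the Euler classes $E_k\in K_H(Y_k)$ is a zero divisor. Then
the restriction $K_H(Y)\to\prod_kK_H(Y_k)$ is injective.

Let $\ca\subset\prod_kK_H(Y_k)$ be a subgroup containing the image. Assume that
$E_k$ divides $a_k$ whenever $a\in\ca$ and $a_1=\dots=a_{k-1}=0$. Then the image
is $\ca$.
\end{lemma}

\begin{proof}
Suppose that a class on $U_k$ vanishes on $Y_1,\dots,Y_k$. By induction it
vanishes on $U_{k-1}$, so by \eqref{loc} it has the form $i_*y$ with $E_ky=0$.
Hence it is zero.

Now let $a\in\ca$ satisfy $a_1=\dots=a_{k-1}=0$, and write $a_k=E_ky$. By
\eqref{loc}, the class $i_*y\in K_H(U_k)$ extends to $Y$. Subtracting the image
of an extension from $a$ gives an element of $\ca$ whose first $k$ entries
vanish. After $n$ such steps we reach zero.
\end{proof}

We shall check the hypotheses by means of the following observation.

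\begin{enumerate}
\item[(D)] Let $\psi_1,\dots,\psi_m$ be nonzero, pairwise nonproportional
characters of a torus $S$, and let $M$ be a free $R(S)$-module. Then
multiplication by $\prod_j(1-e^{-\psi_j})$ is injective on $M$, and an element
of $M$ divisible by each factor is divisible by the product.
\end{enumerate}
Indeed, $R(S)$ is factorial. For primitive $\psi$, the prime factors of
$1-e^{-n\psi}$ are cyclotomic polynomials in $e^{\psi}$. So the elements
$1-e^{-\psi_j}$ are pairwise coprime.

\subsection{A basis of the representation ring}

In this subsection $G$ is semisimple and simply connected, with weight lattice
$\Lambda$ and fundamental weights $\omega_\alpha$. The orbit sums
$m_\nu=\sum_{b\in W\nu}e^b$, for $\nu$ dominant, form a $\bz$-basis of
$R(G)=R(T)^W$. For $J\subset\Delta$, let $W_J$ be the subgroup generated by the
$s_\alpha$ with $\alpha\in J$. For $v\in W$ put
\[
I(v)=\{\alpha\in\Delta: v\alpha<0\},\qquad
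\rho_v=\sum_{\alpha\in I(v^{-1})}\omega_\alpha,\qquad
f_v=\sum_{a\in W_{\Delta\setminus I(v)}\,v^{-1}\rho_v}e^a .
\]
These are the elements $f_v$ of \cite{U}, where the set $\{v:I(v)=I\}$ is called
$C^I$.

\begin{proposition}\label{basis}
For each $I\subset\Delta$, the $f_v$ with $I(v)\subset I$ form a basis of
$R(T)^{W_{\Delta\setminus I}}$ over $R(G)$.
\end{proposition}

\begin{proof}
Fix a $W$-invariant inner product and a real vector $\theta$ with
$0<\langle\theta,\beta^\vee\rangle<1$ for every positive root $\beta$. We compare
weights by means of $h(\lambda)=|\lambda+\theta|^2$. For $\lambda\in\Lambda$,
$v\in W$ and $\alpha\in\Delta$, the number
\[
\langle v(\lambda+\theta),\alpha^\vee\rangle
=\langle v\lambda,\alpha^\vee\rangle+\langle\theta,v^{-1}\alpha^\vee\rangle
\]
is nonzero, and it is positive exactly when
$\langle v\lambda-\rho_v,\alpha^\vee\rangle\ge0$. Hence $\lambda$ has a unique
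expression
\begin{equation}\label{param}
\lambda=v^{-1}(\rho_v+\nu),\qquad v\in W,\quad \nu\text{ dominant},
\end{equation}
and $v$ is the element that makes $v(\lambda+\theta)$ strictly dominant. We claim
that
\begin{equation}\label{lead}
f_vm_\nu=e^\lambda+\bigl(\text{terms $e^\mu$ with $h(\mu)<h(\lambda)$}\bigr).
\end{equation}

Recall that if $a,b$ are dominant for a set $J$ of simple roots and $w\in W_J$,
then $b-wb$ is a nonnegative combination of $J$. So $(a,wb)\le(a,b)$, with strict
inequality if $a$ is strictly dominant and $wb\ne b$.

Take $J=\Delta\setminus I(v)$. The terms of $f_vm_\nu$ are the $e^{a+b}$ with
$a\in W_Jv^{-1}\rho_v$ and $b\in W\nu$, and
\[
h(a+b)=\text{constant}+2\bigl[(a,b)+(a,\theta)+(b,\theta)\bigr].
\]
The weight $v^{-1}\rho_v$ is $J$-dominant, because $vJ$ consists of positive
roots. Replace $a$ and $b$ by their $J$-dominant $W_J$-conjugates. None of the
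three inner products decreases, and the second increases unless
$a=v^{-1}\rho_v$. So a maximising pair has $a=v^{-1}\rho_v$, and then $b$
maximises $(a+\theta,b)=(v(a+\theta),vb)$. The vector $v(a+\theta)$ is strictly
dominant, by \eqref{param} with $\nu=0$. Thus $vb=\nu$, which proves
\eqref{lead}.

Only finitely many weights have $h$ below a given bound. By \eqref{param} and
\eqref{lead}, the $f_vm_\nu$ therefore form a $\bz$-basis of $R(T)$. In other
words, the $f_v$ form an $R(G)$-basis.

It remains to show that an $s_\alpha$-invariant element $f$ involves only the
$f_v$ with $v\alpha>0$. These are themselves invariant, so we may subtract them
and assume that $f$ involves none of them. If $f\ne0$, choose a term $f_vm_\nu$
of $f$ with $h(\lambda)$ largest. By \eqref{lead}, $e^\lambda$ occurs in $f$, and
no weight with larger $h$ occurs. Since $v\alpha<0$, we have
$(\lambda+\theta,\alpha)<0$, hence $(\lambda,\alpha)<0$. Then
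\[
h(s_\alpha\lambda)-h(\lambda)=-2\langle\lambda,\alpha^\vee\rangle(\alpha,\theta)>0 .
\]
But $e^{s_\alpha\lambda}$ occurs in $f$ by invariance, a contradiction.
\end{proof}

\section{K-theory of regular compactifications}

We return to the setting of \S1.1. For $\tau\in\cf$, let $(s,t)\in T_\tau\times T$
act on $X$ as $(st,t)$. This action fixes $z_\tau$. Taking the character of the
fibre at $z_\tau$ assigns to each $a\in K_{G\times G}(X)$ an element
$a_\tau\in R(T_\tau)\otimes R(T)$. Call a family $(a_\tau)$ {\it compatible} if
$a_\tau$ restricts to $a_\kappa$ whenever $\kappa\le\tau$.

\begin{theorem}\label{orbits}
The map $a\mapsto(a_\tau)$ is an isomorphism from $K_{G\times G}(X)$ onto the
ring of compatible families in
$\prod_{\tau\in\cf_+}R(T_\tau)\otimes R(T)^{W_\tau}$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{glue} to the orbits, listed by increasing $\dim\tau$. The
initial unions are open by (R2). A unipotent radical acts trivially on simple
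modules, so (R3) gives
\[
K_{G\times G}(O_\tau)=R(T_\tau\times L_\tau)=R(T_\tau)\otimes R(T)^{W_\tau},
\]
and $a|_{O_\tau}$ corresponds to $a_\tau$. This ring is a free module over
$R(T_\tau/Z)$. By (R2) the Euler class is
$E_\tau=\prod_{j\in\tau(1)}(1-x_j)\otimes1$, which is not a zero divisor by (D).

Let $\kappa\le\tau$. The diagonalisable group $T_\kappa\times T$ acts trivially
on the connected variety $\overline{Tz_\kappa}$, which contains $z_\tau$. So the
fibres of an equivariant vector bundle at $z_\kappa$ and $z_\tau$ have the same
character under this group. Thus the image consists of compatible families.

Finally, let a compatible family vanish on the cones preceding $\tau$, and hence
on its facets. By \eqref{facet}, each $(1-x_j)\otimes1$ divides $a_\tau$ in
$R(T_\tau)\otimes R(T)^{W_\tau}$. By (D), so does $E_\tau$.
\end{proof}

\begin{corollary}\label{cong}
Restriction identifies $K_{G\times G}(X)$ with the ring of families $(a_\sigma)$
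in $R(T)\otimes R(T)$, indexed by the maximal cones of $\cf_+$, that satisfy the
following congruences modulo $(1-e^{-\chi_\kappa})\otimes1$:
\begin{enumerate}
\item[(i)] $(1\otimes s_\alpha)a_\sigma\equiv a_\sigma$, if $\kappa$ is a facet
of $\sigma$ orthogonal to $\alpha\in\Delta$;
\item[(ii)] $a_\sigma\equiv a_{\sigma'}$, if $\kappa$ is a common facet of
$\sigma$ and $\sigma'$.
\end{enumerate}
\end{corollary}

\begin{proof}
A compatible family is determined by its entries at the maximal cones. By
\eqref{facet}, the families of Theorem~\ref{orbits} satisfy (i) and (ii).

Conversely, given $(a_\sigma)$, define $a_\tau$ by restricting $a_\sigma$ for a
maximal $\sigma\ge\tau$. As the chamber is convex, any two such $\sigma$ are
joined by a chain of maximal cones containing $\tau$, with consecutive ones
sharing a facet. So $a_\tau$ is well defined by (ii). If $\tau$ lies in the wall
of $\alpha\in\Delta$, it lies in a facet of some maximal cone on that wall, and
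$a_\tau$ is $s_\alpha$-invariant by (i). These $s_\alpha$ generate $W_\tau$.
\end{proof}

\begin{remark}\label{primitive}
In \cite[Theorem 2.1 and Corollary 2.2]{U} the first congruence is written with
$\alpha$ in place of $\chi_\kappa$. The two agree when $\alpha$ is a primitive
character of $T/Z$, for instance when $G/Z$ is adjoint. In general $\chi_\kappa$
is needed. For $G=SL_2$ and $Z=1$ we have $\alpha=2\omega$, and the class
$(1-e^{-\omega})\otimes e^\omega$ fails the congruence modulo
$(1-e^{-\alpha})\otimes1$.
\end{remark}

The cohomological model for the next statement is due to Littelmann and Procesi
\cite{LP}.

\begin{corollary}
Restriction to $\Tb$ gives
\[
K_{G\times G}(X)\simeq K_{T\times T}(\Tb)^W\simeq(K_T(\Tb)\otimes R(T))^W .
\]
\end{corollary}

\begin{proof}
Theorem~\ref{orbits} for the group $T$ identifies $K_{T\times T}(\Tb)$ with the
compatible families indexed by $\cf$. Each cone of $\cf$ is conjugate to exactly
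one $\tau\in\cf_+$. The stabiliser of $\tau$ is $W_\tau$, which acts trivially on
$T_\tau$. Hence the $W$-invariant families on $\cf$ correspond bijectively to the
families of Theorem~\ref{orbits}. The second isomorphism holds because the
diagonal torus acts trivially on $\Tb$.
\end{proof}

The following theorem is not used later. It is Lemma~\ref{glue} applied to
cells, in the manner of \cite{HHH}. Here $a(x)\in R(T\times T)$ denotes the
restriction of $a$ to a fixed point $x$, and characters of $T\times T$ are
written in the usual coordinates.

\begin{theorem}\label{torus}
The ring $K_{T\times T}(X)$ embeds in $\prod_\sigma K_{T\times T}(O_\sigma)$,
where $\sigma$ runs over the maximal cones of $\cf_+$. The image is defined by
\[
a(wz_\sigma)\equiv a(wz_{\sigma'})\pmod{1-e^{-w(\chi_\kappa,-\chi_\kappa)}},
\]
for all such $\sigma$, all $w\in W\times W$, and all maximal $\sigma'\in\cf$
meeting $\sigma$ in a facet $\kappa$. {\rm(}Either $\sigma'\in\cf_+$, or $\kappa$
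is orthogonal to a simple root $\alpha$ and
$z_{\sigma'}=(s_\alpha,s_\alpha)z_\sigma$.{\rm)}
\end{theorem}

\begin{proof}
By (R3), only the closed orbits $O_\sigma\simeq G/B^-\times G/B$ have
stabilisers of maximal rank. So the fixed points are the $wz_\sigma$. By (R2),
the tangent weights at $z_\sigma$ are the $(\beta,0)$ and $(0,-\beta)$ for
$\beta>0$, together with the $(\chi_j,-\chi_j)$. They are pairwise
nonproportional. Each is the weight of a stable projective line through
$z_\sigma$: a root curve in $O_\sigma$, or a toric curve in $\Tb$.

Translate these lines by $W\times W$. Let $\ca$ consist of the families $(a(x))$
such that $a(x)\equiv a(x')$ modulo $1-e^{-\psi}$ whenever one of the lines, of
weight $\psi$, joins $x$ to $x'$. Since $\ker\psi$ fixes that line pointwise,
$\ca$ contains the image of $K_{T\times T}(X)$.

Take a generic one-parameter subgroup $\eta$. Its attracting cells $Y_x$ are
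isomorphic to representations of $T\times T$ and can be ordered as in
Lemma~\ref{glue} \cite{BB}. Thus $K_{T\times T}(Y_x)=R(T\times T)$. The Euler
class is the product of the $1-e^{-\psi}$ over the tangent weights at $x$ with
$\langle\psi,\eta\rangle<0$. The line with such a weight, with $x$ removed, lies
in the cell of its other fixed point $x'$. So $x\in\overline{Y_{x'}}$, and $x'$
precedes $x$. By (D) and Lemma~\ref{glue}, $K_{T\times T}(X)\simeq\ca$.

In the same way, classes on $O_\sigma$ are determined by their values at the
fixed points, and they satisfy the congruences along the root curves. Only the
congruences along the toric curves remain, and these are the ones stated.
\end{proof}

\subsection{The additive and multiplicative structure}

Let $Z=1$, so that $R(T_\tau)=\bz[x_j^{\pm1}:j\in\tau(1)]$. Put
\[
C_\tau=\prod_{j\in\tau(1)}(1-x_j)\cdot\bz[x_j^{\pm1}:j\in\tau(1)].
\]

\begin{theorem}
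There is an isomorphism of $1\otimes R(G)$-modules
\[
K_{G\times G}(X)\simeq\bigoplus_{\kappa\in\cf_+}C_\kappa\otimes R(T)^{W_\kappa}.
\]
Let $c\otimes f$ and $c'\otimes f'$ lie in the summands of $\kappa$ and
$\kappa'$. Their product is
$cc'\otimes ff'\in C_\gamma\otimes R(T)^{W_\gamma}$ if $\kappa$ and $\kappa'$
span a cone $\gamma\in\cf_+$, and is zero otherwise.
\end{theorem}

\begin{proof}
Tensoring copies of $\bz[x^{\pm1}]=\bz\oplus(1-x)\bz[x^{\pm1}]$ gives
$R(T_\tau)=\bigoplus_{\kappa\le\tau}C_\kappa$. Restriction to a face $\tau'$ is
the projection onto the summands with $\kappa\le\tau'$. So the compatible
families are those of the form $a_\tau=\sum_{\kappa\le\tau}c_\kappa$, with unique
$c_\kappa\in C_\kappa\otimes R(T)$. Since $W_\tau\subset W_\kappa$ for
$\kappa\le\tau$, every $a_\tau$ is $W_\tau$-invariant if and only if every
$c_\kappa$ is $W_\kappa$-invariant. Theorem~\ref{orbits} now gives the
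decomposition. The family attached to $c\otimes f$ equals $c\otimes f$ on the
cones containing $\kappa$ and is zero elsewhere. This gives the product.
\end{proof}

\section{K-theory of the wonderful compactification}

From now on $G$ is semisimple and simply connected, $Z$ is its centre, and $X$ is
the wonderful compactification of $G/Z$. The only maximal cone of $\cf_+$ is the
dominant chamber $\sigma$, and its characters $\chi_j$ are the simple roots. So
Corollary~\ref{cong} identifies $K_{G\times G}(X)$ with the ring of those
$a\in R(T)\otimes R(T)$ for which
\begin{equation}\label{wcong}
(1\otimes s_\alpha)a\equiv a\pmod{(1-e^{-\alpha})\otimes1}
\qquad\text{for all }\alpha\in\Delta .
\end{equation}

The group $\Pic(X)$ consists of $G\times G$-linearised line bundles $\cl_\lambda$,
$\lambda\in\Lambda$, where $T\times T$ acts on the fibre of $\cl_\lambda$ at
$z_\sigma$ by $(\lambda,-\lambda)$ (see \cite{DP} or \cite[\S6.1]{BK}). In our
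coordinates, $[\cl_\lambda]=e^\lambda\otimes1$. Thus the line bundles generate
the subring $R(T)\otimes1$.

Put $\delta_I=\prod_{\alpha\in I}(1-e^{-\alpha})$. For $v,v'\in W$ write
$I=I(v)$ and $I'=I(v')$. The product $f_vf_{v'}$ is invariant under
$W_{\Delta\setminus(I\cup I')}$. So Proposition~\ref{basis} defines elements
$a^w_{v,v'}\in R(G)$ by
\begin{equation}\label{const}
f_vf_{v'}=\sum_{I(w)\subset I\cup I'}a^w_{v,v'}f_w .
\end{equation}

\begin{theorem}\label{wonderful}
The ring $K_{G\times G}(X)$ is a free module over $R(T)\otimes R(G)$ with basis
$\Gamma_v=\delta_{I(v)}\otimes f_v$, $v\in W$. Its multiplication is given by
\[
\Gamma_v\Gamma_{v'}=\sum_{I(w)\subset I\cup I'}
\bigl(\delta_{I\cap I'}\,\delta_{(I\cup I')\setminus I(w)}\otimes a^w_{v,v'}\bigr)\,\Gamma_w .
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{basis}, each $a\in R(T)\otimes R(T)$ is uniquely
$\sum_va_v(1\otimes f_v)$ with $a_v\in R(T)\otimes R(G)$. The congruence
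\eqref{wcong} for $\alpha$ says that the image of $a$ in
$R(\ker\alpha)\otimes R(T)$ lies in $R(\ker\alpha)\otimes R(T)^{s_\alpha}$. By
the same proposition, this means that $(1-e^{-\alpha})\otimes1$ divides $a_v$
whenever $\alpha\in I(v)$. By (D), all the congruences hold exactly when
$\delta_{I(v)}\otimes1$ divides $a_v$ for every $v$. So the $\Gamma_v$ form a
basis. The formula follows from \eqref{const} and
$\delta_I\delta_{I'}=\delta_{I\cap I'}\,\delta_{(I\cup I')\setminus I(w)}\,\delta_{I(w)}$.
\end{proof}

\subsection{The ordinary K-ring}

As in \cite{U}, we use Merkurjev's theorem \cite{Me}: if a simply connected
semisimple group $H$ acts on a smooth projective variety $Y$, then
\begin{equation}\label{mer}
\bz\otimes_{R(H)}K_H(Y)\simeq K(Y),
\end{equation}
where $R(H)$ acts on $\bz$ by the dimension map $\epsilon$. In particular
$K(G/B)=\bz\otimes_{R(G)}R(T)$. Write $\varphi:R(T)\to K(G/B)$ for the quotient
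map. We regard $K(X)$ as an $R(T)$-algebra through
$e^\lambda\mapsto[\cl_\lambda]$.

According to \cite[Theorem 3.12]{U}, this action factors through $K(G/B)$,
identifies $K(G/B)$ with the subring generated by $\Pic(X)$, and makes $K(X)$ a
free module of rank $|W|$.

\begin{proposition}\label{false}
If $G\ne1$, the action of $R(T)$ on $K(X)$ does not factor through $\varphi$, and
the subring generated by $\Pic(X)$ is not isomorphic to $K(G/B)$.
\end{proposition}

\begin{proof}
Let $n=\dim X$, let $\cl_\lambda$ be ample, and put $y=1-[\cl_{-\lambda}]$. Then
$y$ is nilpotent. Also $y^n\neq0$, since its Euler characteristic is the degree
of $\cl_\lambda$. But $n>\dim G/B$, so every element of rank zero in $K(G/B)$ has
$n$th power zero. This applies to $1-\varphi(e^{-\lambda})$ and to every
nilpotent element.
\end{proof}

The discrepancy comes from the coordinates $(st,t)$. A character
$c=\sum_\mu n_\mu e^\mu$ of the second factor of $G\times G$ acts on
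$K_{G\times G}(X)$ as $1\otimes c$. The same character of the first factor acts
as $\sum_\mu n_\mu e^\mu\otimes e^\mu$, whereas the quotient formed in \cite{U}
treats it as $c\otimes1$.

We therefore apply \eqref{mer} one factor at a time. Let $A$ be the quotient of
$K_{G\times G}(X)$ by the relations $1\otimes c=\epsilon(c)$, $c\in R(G)$, and
let $\gamma_v\in A$ be the image of $\Gamma_v$. By Theorem~\ref{wonderful}, $A$
is free over $R(T)$ with basis $(\gamma_v)$, and
\begin{equation}\label{mult}
\gamma_v\gamma_{v'}=\sum_{I(w)\subset I\cup I'}
\delta_{I\cap I'}\,\delta_{(I\cup I')\setminus I(w)}\,\epsilon(a^w_{v,v'})\,\gamma_w .
\end{equation}
The $\varphi(f_v)$ form a $\bz$-basis of $K(G/B)$. Hence $1\otimes\varphi$ embeds
$A$ in $R(T)\otimes K(G/B)$, with $\gamma_v=\delta_{I(v)}\otimes\varphi(f_v)$.
Define integers $b_{\mu,v}$ by $\varphi(e^\mu)=\sum_vb_{\mu,v}\varphi(f_v)$. A
character $c$ of the first factor then acts on $A$ as the element
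\begin{equation}\label{sharp}
c^\sharp=\sum_\mu n_\mu e^\mu\otimes\varphi(e^\mu)
=\sum_{v\in W}\frac{\sum_\mu n_\mu b_{\mu,v}e^\mu}{\delta_{I(v)}}\;\gamma_v .
\end{equation}
The fractions lie in $R(T)$, because $c^\sharp\in A$.

We need a second basis of $A$. Let $P_I\supset B$ be the parabolic subgroup with
Weyl group $W_{\Delta\setminus I}$. By \eqref{mer} and Proposition~\ref{basis},
pull-back identifies $K(G/P_I)$ with the span of the $\varphi(f_v)$ with
$I(v)\subset I$. Since $\delta_{I(v)}$ divides $\delta_I$ for these $v$, we get
\[
A=\sum_{I\subset\Delta}\delta_IR(T)\otimes K(G/P_I).
\]
Let $S_v\in K(G/B)$ be the class of the structure sheaf of the Schubert variety
$\overline{B^-vB/B}$, whose codimension is the length $\ell(v)$. The $S_v$ with
$I(v)\subset I$ also form a basis of $K(G/P_I)$, namely its Schubert basis. It
follows that the elements
\[
\xi_v=\delta_{I(v)}\otimes S_v,\qquad v\in W,
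\]
form an $R(T)$-basis of $A$. We keep the symbols $\gamma_v$ and $\xi_v$ for the
images in $K(X)$.

\begin{theorem}\label{ordinary}
Let $c_\alpha$, $\alpha\in\Delta$, be the fundamental characters of $G$.
\begin{enumerate}
\item[(1)] The ring $K(X)$ is the quotient of $A=\bigoplus_vR(T)\gamma_v$, with
multiplication \eqref{mult}, by the relations
$c_\alpha^\sharp=\epsilon(c_\alpha)$, $\alpha\in\Delta$.
\item[(2)] The $R(T)$-span $F^pK(X)$ of the $\xi_v$ with $\ell(v)\ge p$ is an
ideal. The action of $R(T)$ on $\bigoplus_pF^pK(X)/F^{p+1}K(X)$ factors through
$K(G/B)$, and this module is free over $K(G/B)$ with basis $(\xi_v)_{v\in W}$.
\item[(3)] The $|W|^2$ classes $f_u\cdot\xi_v$, for $u,v\in W$, form a
$\bz$-basis of $K(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{mer}, $K(X)=\bz\otimes_{R(G)}A$, where $c\in R(G)$ acts on $A$ as
$c^\sharp$. The $c_\alpha$ generate the ring $R(G)$, so (1) follows.

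Let $K^p\subset K(G/B)$ be the span of the $S_v$ with $\ell(v)\ge p$. A line
bundle is trivial on a Schubert cell. So $(\varphi(e^\mu)-1)S_v$ comes from the
boundary of the cell, whose Grothendieck group of coherent sheaves is spanned by
the classes of smaller Schubert varieties. Thus
\begin{equation}\label{raise}
(\varphi(e^\mu)-1)K^p\subset K^{p+1}.
\end{equation}
In particular $K^p$ is an ideal of $K(G/B)$, and
\[
F^p=A\cap(R(T)\otimes K^p)=\bigoplus_{\ell(v)\ge p}R(T)\xi_v
\]
is an ideal of $A$. By \eqref{sharp} and \eqref{raise}, the element
$c^\sharp-c\otimes1$ of $A$ multiplies $F^p$ into $F^{p+1}$. Hence $c^\sharp$
acts on
\[
F^p/F^{p+1}=\bigoplus_{\ell(v)=p}R(T)\xi_v
\]
as multiplication by $c\in R(T)$. By Proposition~\ref{basis}, this quotient is
free over $R(G)$, with basis the $f_u\xi_v$. So the filtration splits over $R(G)$.
Applying $\bz\otimes_{R(G)}-$ gives
\[
F^pK(X)/F^{p+1}K(X)=\bigoplus_{\ell(v)=p}K(G/B)\,\xi_v ,
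\]
which proves (2) and (3).
\end{proof}

\begin{example}
Let $G=SL_2$, so that $X=\bp^3$, $W=\{1,s\}$ and $f_s=e^{-\omega}$. Put
$q=e^\omega\otimes1=[\mathcal O(1)]$, $\delta=1-q^{-2}$ and $\gamma=\gamma_s$.
Formula \eqref{mult} reads $\gamma^2=2\delta\gamma-\delta^2$, so
\[
A=\bz[q^{\pm1},\gamma]/\bigl((\gamma-\delta)^2\bigr).
\]
For $c=e^\omega+e^{-\omega}$ we find $c^\sharp=2q-q\gamma$. The relation
$c^\sharp=2$ gives $\gamma-\delta=(1-q^{-1})^2$, and we recover the familiar ring
\[
K(\bp^3)=\bz[q^{\pm1}]/\bigl((1-q^{-1})^4\bigr).
\]
Here $\Pic(X)$ generates all of $K(X)$. The ring of \cite[Theorem 3.12]{U} is
obtained by imposing $q+q^{-1}=2$ instead. It is $\bz[x,y]/(x^2,y^2)$, which is
the $K$-ring of $\bp^1\times\bp^1$.
\end{example}

\noindent{\bf Concluding Remarks:}
\begin{enumerate}
\item {\it The bases geometrically.} Let $I=I(v)$, and let $i:X_I\to X$ be the
inclusion of the intersection of the boundary divisors indexed by $I$. There is a
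fibration $\pi:X_I\to G/P_I$, invariant under the first factor of $G\times G$ and
equivariant for the second \cite{DP}. View $f_v$ as an element of $K_G(G/P_I)$.
Restriction to $z_\sigma$ and \eqref{loc} give $\Gamma_v=i_*\pi^*f_v$. Likewise
$\xi_v\in K(X)$ is the class of the structure sheaf of the inverse image under
$\pi$ of a Schubert variety.

\item {\it Comparison with motives.} Karpenko and Merkurjev \cite{KM} showed that
the Chow motive of $X$ is split and divisible by that of $G/B$.
Theorem~\ref{ordinary}(2) is a counterpart of this additive statement in
$K$-theory, which also records the action of the line bundles.
\end{enumerate}

\begin{thebibliography}{HHH}
\bibitem[An]{An} A. Ananyevskiy, On the algebraic $K$-theory of some homogeneous
varieties, Doc. Math. 17 (2012), 167--193.
\bibitem[AB]{AB} M. Atiyah and R. Bott, The Yang--Mills equations over Riemann
surfaces, Philos. Trans. Roy. Soc. London A 308 (1983), 523--615.
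\bibitem[BC]{BC} S. Banerjee and M. B. Can, Equivariant $K$-theory of smooth
projective spherical varieties, arXiv:1603.04926.
\bibitem[BB]{BB} A. Bia{\l}ynicki-Birula, Some theorems on actions of algebraic
groups, Ann. of Math. 98 (1973), 480--497; Some properties of the decompositions
of algebraic varieties determined by actions of a torus, Bull. Acad. Polon. Sci.
24 (1976), 667--674.
\bibitem[BDP]{BDP} E. Bifet, C. De Concini and C. Procesi, Cohomology of regular
embeddings, Adv. Math. 82 (1990), 1--34.
\bibitem[Br]{Br} M. Brion, The behaviour at infinity of the Bruhat decomposition,
Comment. Math. Helv. 73 (1998), 137--174.
\bibitem[BK]{BK} M. Brion and S. Kumar, {\it Frobenius Splitting Methods in
Geometry and Representation Theory}, Birkh\"auser, 2005.
\bibitem[CG]{CG} N. Chriss and V. Ginzburg, {\it Representation Theory and
Complex Geometry}, Birkh\"auser, 1997.
\bibitem[DP]{DP} C. De Concini and C. Procesi, Complete symmetric varieties,
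Lecture Notes in Math. 996, Springer, 1983, 1--44.
\bibitem[GS]{GS} A. Garsia and D. Stanton, Group actions on Stanley--Reisner
rings and invariants of permutation groups, Adv. Math. 51 (1984), 107--201.
\bibitem[HHH]{HHH} M. Harada, A. Henriques and T. Holm, Computation of
generalized equivariant cohomologies of Kac--Moody flag varieties, Adv. Math. 197
(2005), 198--221.
\bibitem[KM]{KM} N. Karpenko and A. Merkurjev, Motivic decomposition of
compactifications of certain group varieties, arXiv:1402.5520.
\bibitem[LP]{LP} P. Littelmann and C. Procesi, Equivariant cohomology of
wonderful compactifications, Progr. Math. 92, Birkh\"auser, 1990, 219--262.
\bibitem[Me]{Me} A. Merkurjev, Comparison of the equivariant and the standard
$K$-theory of algebraic varieties, St. Petersburg Math. J. 9 (1998), 815--850;
Equivariant $K$-theory, in {\it Handbook of $K$-theory}, Springer, 2005.
\bibitem[St]{St} R. Steinberg, On a theorem of Pittie, Topology 14 (1975),
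173--177.
\bibitem[Str]{Str} E. Strickland, Equivariant cohomology of the wonderful group
compactification, J. Algebra 306 (2006), 610--621.
\bibitem[TU]{TU} A. Tchoudjem and V. Uma, Equivariant $K$-theory of cellular
toroidal embeddings, arXiv:2506.07867.
\bibitem[U]{U} V. Uma, Equivariant $K$-theory of compactifications of algebraic
groups, Transform. Groups 12 (2007), 371--406. Statements are quoted from
arXiv:math/0512187.
\bibitem[U2]{U2} V. Uma, Equivariant $K$-theory of regular compactifications:
further developments, arXiv:1409.3467.
\bibitem[VV]{VV} G. Vezzosi and A. Vistoli, Higher algebraic $K$-theory for
actions of diagonalizable groups, Invent. Math. 153 (2003), 1--44.
\end{thebibliography}

\end{document}
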